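\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The fastest decay of helical magnetohydrodynamic turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free decay of an incompressible conducting fluid with nonzero magnetic
helicity density is considered, in a periodic box of arbitrary size. Hatori's
law predicts that the fields decay like $t^{-1/3}$, and hence the energy like
$t^{-2/3}$. It is proved here that, for small resistivity, the $p$-th moment of
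the fields cannot decay with a larger exponent than this law predicts if
$p\geq 5/2$. The threshold is sharp: for $2\leq p<5/2$ the moment can become
arbitrarily small within a fixed time. For uniformly bounded solutions the
largest possible decay exponent is found for every $p\geq2$. For the energy it is
$7/9$. The lower bounds hold for Leray--Hopf solutions and for weak solutions of
the ideal equations. They are shown to be optimal by weak ideal solutions
built from merging Hopf maps.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ and magnetic field $B$ of an incompressible conducting fluid
on the torus $\T_L=(\R/L\Z)^3$ satisfy the equations of magnetohydrodynamics,
\begin{equation}\label{mhd}
\begin{gathered}
\partial_tu+\dive(u\otimes u-B\otimes B)+\nabla P=\nu\Delta u,\qquad
\dive u=\dive B=0,\\
\partial_tB+\curl E=0,\qquad E=B\times u+\eta\curl B.
\end{gathered}
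\end{equation}
Here $\nu\geq0$ is the viscosity and $\eta\geq0$ the resistivity, and the
equations are called \emph{ideal} if $\nu=\eta=0$. Denote the mean over $\T_L$ by
$\av{\cdot}$, write $V=(u,B)$, and suppose that $B=\curl A$ with $A$ periodic.
The moments of the fields and the magnetic helicity density are
$$m_p(t)=\av{|V(t)|^p},\qquad h=\av{A\cdot B}.$$
We call $m_2$ the energy. In a turbulent fluid of small resistivity the energy
is dissipated, while $h$ is almost conserved. Our subject is the problem of
how fast the moments can decay when $h\neq0$ and $L$ is arbitrarily large.

This problem comes from plasma physics and from cosmology, where the decay rate
determines how much of a primordial magnetic field survives. Frisch, Pouquet,
L\'eorat and Mazure \cite{FPLM} proposed that helicity migrates to ever larger
scales. Hatori \cite{Hat} argued that a field of strength $b$ and scale $\ell$
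should satisfy $b^2\ell\sim|h|$ and $\ell\sim bt$, which leads to
\begin{equation}\label{hatori}
m_p(t)\sim t^{-p/3}.
\end{equation}
The true rate has been debated ever since. Biskamp and M\"uller \cite{BM}
measured an exponent near $1/2$ for the magnetic energy. Hosking and Schekochihin
\cite{HS}, who review the subject, predict $4/7$ when magnetic reconnection is
slow and $2/3$ when it is fast. In this picture \eqref{hatori} is the fastest
decay which the helicity allows.

These predictions rest on scaling arguments and simulations. On the rigorous
side, Berger \cite{Ber} bounded the resistive loss of helicity, Kang and Lee
\cite{KL} proved its conservation for ideal solutions in $L^3$, and Faraco and
Lindberg \cite{FL} did so for ideal limits of Leray--Hopf solutions. Arnold
\cite{Arn} bounded helicity by energy, using the Cauchy--Schwarz inequality and
the spectral gap of curl; see \cite{SS} for the same estimate of the Hopf
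invariant. This gives $m_2\geq2\pi|h|/L$, which says nothing as $L\to\infty$. We
know of no earlier theorem on the rate of decay which is uniform in $L$.

Ideal solutions which dissipate energy and keep a nonzero helicity were first
constructed by Faraco, Lindberg and Sz\'ekelyhidi \cite{FLS}. Non-conservation
of energy with nonzero helicity is now known up to H\"older exponent $1/3$
\cite{GS}. We shall need the following result. By an \emph{orthogonal pair} on
$\T_L\times[0,T]$ we mean vector fields $(\bar B,\bar E)$, constant on each
piece of a finite polyhedral decomposition, which satisfy
$$\partial_t\bar B+\curl\bar E=0,\qquad\dive\bar B=0$$
as distributions, with $\av{\bar B}=0$ and $\bar E\cdot\bar B=0$.

\begin{theorem}\label{fls}\cite[Theorem 2]{FLS}
There is an absolute constant $M_0$ with the following property. Let
$(\bar B,\bar E)$ be an orthogonal pair. Let $\zeta\geq0$ extend continuously to
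the closure of each piece, and assume that
$\zeta^2\geq M_0(|\bar B|^2+|\bar E|)$. Then the ideal equations have a weak
solution with $|V|=\zeta$ almost everywhere, such that $B$ and $\bar B$ have the
same helicity at almost every time.
\end{theorem}

This is the case $\zeta_+=\zeta_-$ of the cited theorem. The constant does not
depend on $L$, since $x$ and $t$ may be rescaled by a common factor.

By a \emph{solution} on $[0,T]$ we shall always mean a distributional solution of
\eqref{mhd} which is weakly continuous in $L^2$, belongs to
$L^3(\T_L\times(0,T))$, and satisfies
\begin{equation}\label{energy}
m_2(t)+2\int_s^t\av{\nu|\nabla u|^2+\eta|\curl B|^2}\leq m_2(s)
\end{equation}
for $s=0$ and almost every $s$, and all $t\geq s$. For $\nu,\eta>0$ this includes
the Leray--Hopf solutions. A solution is \emph{$K$-normalized}, where $K\geq1$,
if $B(0)=\curl A_0$ for a periodic field $A_0$ with
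$$|A_0|\leq K,\qquad|V(0)|\leq K,\qquad\av{A_0\cdot B(0)}=1.$$
This says that the initial field is helical, with strength and scale of order
one. No constant below depends on $L$ or $\nu$.

We determine the largest possible decay exponent of each moment. Put
\begin{equation}\label{gamma}
\gamma_p=\frac{15-4p}{21-6p}\quad(2\leq p\leq\tfrac52),\qquad
\gamma_p=\frac p3\quad(p\geq\tfrac52).
\end{equation}
For $p\geq5/2$, Hatori's exponent cannot be exceeded (Theorems \ref{average} and
\ref{exponent}). For $p<5/2$ there is no lower bound on $m_p$ at all (Theorem
\ref{collapse}), unless one restricts the solutions further. If they are
uniformly bounded, the exponent cannot exceed $\gamma_p$ (Theorem
\ref{exponent}). Each $\gamma_p$ is attained by uniformly bounded ideal solutions
(Theorem \ref{attained}). Since
\begin{equation}\label{excess}
\gamma_p-\frac p3=\frac{(5-2p)(3-p)}{21-6p}\qquad(2\leq p\leq\tfrac52),
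\end{equation}
these solutions beat \eqref{hatori} whenever $p<5/2$. In particular, their
energy can decay like $t^{-7/9}$.

Our lower bounds are coarsening estimates in the spirit of Kohn and Otto
\cite{KO}. They depend on the fact that the cost of moving an amount $H$ of
helicity grows like $H^{3/4}$. This exponent is familiar for the Hopf invariant
from Vakulenko and Kapitanski \cite{VK}. Its role in the transport of Hopf charge
was found by Hardt and Rivi\`ere \cite{HR} and exploited by Bethuel \cite{Bet}.

\section{Lower bounds}

Let $\Omega\subset\R^3$ be a ball of radius $R$ with boundary $S$, and let $A$ be a
smooth vector field on $\bar\Omega$ with dual $1$-form $\alpha$. By the Hodge
decomposition, the pullback of $\alpha$ to $S$ is $a+d\phi$ with $a$ coexact.
Note that $\int_S|a|^2\leq\int_S|A|^2$ and $|da|\leq|\curl A|$. Define
\begin{equation}\label{relative}
H_\Omega(A)=\int_\Omega\alpha\wedge d\alpha-\int_S\phi\,d\alpha
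=\int_\Omega\alpha\wedge d\alpha+\int_S\alpha\wedge a.
\end{equation}
This is a form of the relative helicity of Berger and Field \cite{BF}. By
Stokes' theorem and the first expression, it does not change when a gradient is
added to $A$. We begin by estimating its change in time.

\begin{lemma}\label{flux}
Let $A(t)$, $0\leq t\leq T$, be an absolutely continuous path in
$C^k(\bar\Omega)$ for every $k$. Put $B=\curl A$, $E=-\partial_tA$ and
$$w=\int_0^T\!\!\int_S\big(|B|^{5/2}+|E|^{5/4}\big).$$
Then, for an absolute constant $C$,
$$|H_\Omega(A(T))-H_\Omega(A(0))|\leq
2\int_0^T\!\!\int_\Omega|E\cdot B|+\int_S|A(0)|^2+Cw^{4/3}.$$
\end{lemma}

\begin{proof}
The wedge product of two exact $1$-forms on $S$ has integral zero, and so does
that of two coexact $1$-forms. Hence
\begin{align*}
\frac d{dt}\int_\Omega\alpha\wedge d\alpha
&=2\int_\Omega\dot\alpha\wedge d\alpha
-\int_S(a\wedge d\dot\phi+d\phi\wedge\dot a),\\
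\frac d{dt}\int_S\alpha\wedge a
&=\int_S(d\dot\phi\wedge a+d\phi\wedge\dot a).
\end{align*}
Adding these gives
$$\frac d{dt}H_\Omega(A)=-2\int_\Omega E\cdot B+2\int_S\dot\alpha\wedge a.$$
So it is enough to bound $2X$, where $X=\int_0^T\int_S|E||a|$. Put
$Y=\int_S|a(0)|^2+2X$. Since $a$ is an orthogonal projection of $\alpha|_S$, the
derivative of $\int_S|a|^2$ is at most $2\int_S|E||a|$. Thus
$\int_S|a(t)|^2\leq Y$ for all $t$.

On the unit sphere, coexact forms satisfy the elliptic estimate
\begin{equation}\label{elliptic}
\|a\|_{W^{1,q}(S)}\leq C_q\|da\|_{L^q(S)}\qquad(1<q<\infty).
\end{equation}
Together with the Gagliardo--Nirenberg inequality in dimension two, this gives
$$\|a\|_{L^5(S)}^2\leq C\|a\|_{L^2(S)}\|da\|_{L^{5/2}(S)}.$$
The last inequality is scale invariant, so it holds for every $R$. Therefore
$\int_0^T\int_S|a|^5\leq CY^{5/4}w$ and, by H\"older's inequality,
$$X\leq(CY^{5/4}w)^{1/5}w^{4/5}\leq CY^{1/4}w\leq\tfrac14Y+Cw^{4/3}.$$
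Substituting the definition of $Y$, we obtain
$2X\leq\int_S|a(0)|^2+Cw^{4/3}$.
\end{proof}

From now on, $\|\cdot\|_q=\av{|\cdot|^q}^{1/q}$ is the normalized norm on $\T_L$.
Given a $K$-normalized solution on $[0,T]$, we put
$$A(t)=A_0-\int_0^tE,\qquad W=\int_0^T\av{|B|^{5/2}+|E|^{5/4}}.$$
Then $\curl A(t)=B(t)$ for every $t$. The next result says that helicity cannot
be cleared from balls of radius much larger than $(1+W)^4$.

\begin{proposition}\label{main}
Assume that a $K$-normalized solution satisfies
\begin{equation}\label{small}
\int_0^T\av{|E\cdot B|}\leq\delta:=\frac1{1024K^2}.
\end{equation}
Then, with $C=C(K)$,
\begin{equation}\label{first}
1\leq C(1+W)^4\|B(T)\|_2^2.
\end{equation}
If $2<p<3$ and $B(T)\in L^p$ then also, with $C=C(K,p)$,
\begin{equation}\label{second}
1\leq CZ+CZ^\theta\big((1+W)^4\|B(T)\|_p^2\big)^{1-\theta},
\end{equation}
where $Z=\|A(T)\|_{p/2}\|B(T)\|_p$ and $\theta=(4p-6)/(p+3)$.
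\end{proposition}

\begin{proof}
Mollify $A$, $B$ and $E$ in space. This preserves the relations $B=\curl A$ and
$E=-\partial_tA$, and increases none of the norms in \eqref{first} and
\eqref{second}. Since $B\in L^3$ and $E\in L^{3/2}$ in space-time, the product of
the mollified fields tends to $E\cdot B$ in $L^1$. So we may assume that the
fields are smooth in space, with
$$|A(0)|,|B(0)|\leq K,\qquad\av{A(0)\cdot B(0)}\geq\tfrac34,\qquad
\int_0^T\av{|E\cdot B|}\leq2\delta.$$
Let $\tilde A$ be the divergence free potential of $B(T)$ with mean zero. We lift
all fields to $\R^3$, where $\tilde A-A(T)$ is a gradient. The
Calder\'on--Zygmund inequality gives
\begin{equation}\label{cz}
\|\tilde A\|_q\leq C_q\|A(T)\|_q,\qquad
\|\nabla\tilde A\|_q\leq C_q\|B(T)\|_q\qquad(1<q<\infty),
\end{equation}
and, by scaling, $C_q$ does not depend on $L$.

Fix $R>0$, and let the centre of $\Omega$ be uniformly distributed over a period
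cell. Denote means over $\Omega$ and $S$ by $\av{\cdot}_\Omega$ and
$\av{\cdot}_S$. The expectation of either is the mean over $\T_L$. Since
$\av{A(0)\cdot B(0)}_\Omega\leq K^2$, we have
\begin{equation}\label{good}
\av{A(0)\cdot B(0)}_\Omega\geq\tfrac12
\end{equation}
with probability at least $1/(4K^2)$. By Markov's inequality, we may therefore
choose the centre so that \eqref{good} holds and each of the seven quantities
\begin{gather*}
\int_0^T\av{|E\cdot B|}_\Omega,\qquad\int_0^T\av{|B|^{5/2}+|E|^{5/4}}_S,\qquad
\av{|\nabla\tilde A|^2}_\Omega,\\
\av{|\nabla\tilde A|^p}_\Omega,\qquad\av{|\tilde A|^{p/2}}_\Omega,\qquad
\av{|\tilde A|^{p/2}}_S,\qquad\av{|B(T)|^p}_S
\end{gather*}
is at most $32K^2$ times its expectation. At time $0$, the boundary term in
\eqref{relative} is at most $4\pi R^2K^2$ in absolute value. Hence Lemma
\ref{flux} gives
$$\frac{H_\Omega(\tilde A)}{|\Omega|}\geq
\frac12-128K^2\delta-\frac CR-\frac{CW^{4/3}}{R^{1/3}},$$
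where $C$ depends only on $K$. Take $R=C_1(1+W)^4$ with $C_1=C_1(K)$ large. Then
\begin{equation}\label{left}
H_\Omega(\tilde A)\geq|\Omega|/4.
\end{equation}

It remains to bound $H_\Omega(\tilde A)$ from above. The field
$A'=\tilde A-\av{\tilde A}_\Omega$ has the same relative helicity. By the
Cauchy--Schwarz, Poincar\'e and trace inequalities,
$$H_\Omega(A')\leq\int_\Omega|A'||\curl A'|+\int_S|A'|^2
\leq CR\int_\Omega|\nabla\tilde A|^2\leq CR\,|\Omega|\,\|B(T)\|_2^2.$$
With \eqref{left}, this proves \eqref{first}.

For \eqref{second}, let $p'=p/(p-1)$ and note that
$$\frac1{p'}=\frac{2\theta}p+(1-\theta)\Big(\frac1p-\frac13\Big),\qquad0<\theta<1.$$
The Gagliardo--Nirenberg inequality on $\Omega$, our choice of centre and
\eqref{cz} give
$$\av{|\tilde A|^{p'}}_\Omega^{1/p'}\leq
C\|A(T)\|_{p/2}+C\|A(T)\|_{p/2}^\theta\big(R\|B(T)\|_p\big)^{1-\theta}.$$
By H\"older's inequality, the integral over $\Omega$ in $H_\Omega(\tilde A)$ is at
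most
$$C|\Omega|\Big(Z+Z^\theta\big(R\|B(T)\|_p^2\big)^{1-\theta}\Big).$$
Since $p>2$, \eqref{elliptic} and the Sobolev embedding on $S$ give
$\sup_S|a|\leq CR\av{|B(T)|^p}_S^{1/p}$. So the boundary term is at most
$\sup_S|a|\int_S|\tilde A|\leq C|\Omega|Z$. Now \eqref{second} follows from
\eqref{left}.
\end{proof}

As a first consequence, Hatori's law is a lower bound for the time average of
$m_{5/2}$.

\begin{theorem}\label{average}
For each $K$ there is $c>0$ such that every $K$-normalized solution on $[0,T]$
with $\eta(1+T)\leq c$ satisfies
$$m_2(T)\geq c\Big(1+\int_0^Tm_{5/2}\Big)^{-4}.$$
If $T\geq1$, it also satisfies
$$\frac1T\int_0^Tm_{5/2}\geq c\,T^{-5/6}.$$
\end{theorem}

\begin{proof}
We have $E\cdot B=\eta B\cdot\curl B$. By \eqref{energy} and H\"older's inequality,
$$\int_0^T\av{|E\cdot B|}\leq K^2\sqrt{\eta T},\qquad
\int_0^T\av{|\eta\curl B|^{5/4}}\leq T^{3/8}(\eta K^2)^{5/8}.$$
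If $c$ is small, \eqref{small} holds and the second integral is at most
$K^{5/4}$. Put $y(t)=1+\int_0^tm_{5/2}$. As $|B\times u|\leq|V|^2$, we have
$1+W\leq Cy(T)$, and the first claim follows from \eqref{first}. It applies
equally at each time $t\leq T$, so that
$$y'=m_{5/2}\geq m_2^{5/4}\geq c^{5/4}y^{-5}.$$
Hence $y(T)^6\geq1+6c^{5/4}T$. This gives the second claim, with a smaller $c$.
\end{proof}

Next we bound all the decay exponents. Here the resistivity need not be small
compared with $1/T$.

\begin{theorem}\label{exponent}
Let $p\geq2$, $\gamma>\gamma_p$ and $K\geq1$. There are $\eta_0,T_0>0$, depending
only on $p$, $\gamma$ and $K$, with the following property. Suppose that a
$K$-normalized solution with $\eta\leq\eta_0$ satisfies
$$m_p(t)\leq K(1+t)^{-\gamma}\qquad(0\leq t\leq T).$$
If $p<5/2$, suppose also that $|V|\leq K$. Then $T\leq T_0$.
\end{theorem}

\begin{proof}
If $p>5/2$, the inequality $m_{5/2}\leq m_p^{5/(2p)}$ reduces the claim to the case
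$p=5/2$. If $p=2$, choose $q\in(2,5/2)$ with $\gamma_q<\gamma$, and use
$m_q\leq K^{q-2}m_2$. So we may assume that $2<p\leq5/2$. We may also assume
that $\gamma<1$, $\eta\leq1$ and $T\geq1$. By \eqref{excess}, the number
$\kappa=2\gamma/p$ lies in $(2/3,1)$. We have
$$m_2\leq C(1+t)^{-\kappa},\qquad\|B\times u\|_{p/2}\leq C(1+t)^{-\kappa},\qquad
m_{5/2}\leq C(1+t)^{-\gamma}.$$

We first estimate the resistive terms. On $I_j=[2^j-1,2^{j+1}-1]\cap[0,T]$,
inequality \eqref{energy} gives
$\int_{I_j}\|\eta\curl B\|_2^2\leq C\eta\,2^{-j\kappa}$. Apply H\"older's
inequality on each $I_j$, and sum over those $j\geq0$ with $2^j\leq1+T$. This gives
\begin{align*}
\int_0^T\av{|E\cdot B|}&\leq C\sqrt\eta\sum_j2^{j(1/2-\kappa)}\leq C\sqrt\eta,\\
\int_0^T\av{|\eta\curl B|^{5/4}}&\leq C\sum_j2^{j(3-5\kappa)/8}\leq C,\\
\int_0^T\|\eta\curl B\|_{p/2}&\leq C\sum_j2^{j(1-\kappa)/2}\leq CT^{1-\kappa}.
\end{align*}
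Thus \eqref{small} holds if $\eta_0$ is small, and
$$1+W\leq CT^{1-\gamma},\qquad\|A(T)\|_{p/2}\leq CT^{1-2\gamma/p},\qquad
\|B(T)\|_p\leq CT^{-\gamma/p}.$$
Now \eqref{second} reads $1\leq CT^{1-3\gamma/p}+CT^\sigma$, where
$$\sigma=\theta\Big(1-\frac{3\gamma}p\Big)
+(1-\theta)\Big(4-4\gamma-\frac{2\gamma}p\Big)
=\frac{2(21-6p)}{p+3}\,(\gamma_p-\gamma).$$
Both exponents are negative, so $T$ is bounded.
\end{proof}

\begin{remark}
Suppose that the fields are not too intermittent, in the sense that
$m_{5/2}\leq Km_2^{5/4}$ at all times. Then the case $p=5/2$ of Theorem
\ref{exponent} shows that the energy exponent is at most $2/3$. The next section
shows that some hypothesis of this kind is needed.
\end{remark}

\section{Optimal cascades}

The inverse transfer of helicity is often pictured as a sequence of mergers of
helical blobs, see e.g.\ \cite{HS}. We realize this picture by orthogonal pairs,
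using the isomorphism $\pi_3(S^2)\cong\Z$.

Let $\Sigma$ be the boundary of a regular octahedron, with one vertex chosen as
base point, and let $\omega$ be its area form, normalized to total area $1$. If
$\Phi$ is a piecewise linear map from a region of space-time to $\Sigma$, write
$$\Phi^*\omega=\bar B_1\,dx_2\wedge dx_3+\bar B_2\,dx_3\wedge dx_1
+\bar B_3\,dx_1\wedge dx_2+\sum_i\bar E_i\,dx_i\wedge dt.$$
This form is piecewise constant. Its pullbacks to a common face of two simplices
agree, so it is closed as a distribution. Its square vanishes, since
$\dim\Sigma=2$. These facts give the differential equations and the condition
$\bar E\cdot\bar B=0$ required of an orthogonal pair.

Let $Q_r=[-r,r]^3$. By Whitehead's formula \cite{Whi}, the Hopf invariant of a map
$f$ is the total helicity of the field $f^*\omega$. Fix a piecewise linear map
$f:\R^3\to\Sigma$, equal to the base point outside $Q_{1/8}$, for which this
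helicity is $1$. The \emph{blob} of flux $q$, size $s$ and centre $z$ is the field
$q\,f((\cdot-z)/s)^*\omega$. It is supported in $z+Q_{s/8}$, and has integral zero
and helicity $q^2$. We call $b=q/s^2$ its strength. There are three ways in which we
shall move blobs.

\emph{Translation.} A blob may travel with any constant velocity $v$. In this
case $|\bar E|\leq|v||\bar B|$. We shall only use $|v|\leq Cb$.

\emph{Halving and doubling.} The maps $f$ and $f(2\,\cdot)$ are homotopic through
maps equal to the base point outside $Q_{1/8}$. Such a homotopy halves the size of
a blob, and its reverse doubles it.

\emph{Merger.} Regard $\Sigma$ as the suspension of a square, with the base point
at a pole. Let $\psi:\Sigma\to\Sigma$ be the suspension of the constant speed
$8$-fold cover of the square which takes vertices to vertices. It is piecewise
linear, and $\psi^*\omega=8\omega$. So $\psi\circ f$ has Hopf invariant $64$, and
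its field is a blob of flux $8$. Let $z_1,\dots,z_{64}$ be the points of
$\{\pm\frac18,\pm\frac38\}^3$. The map formed from the $64$ disjointly supported
copies $f(4(\cdot-z_i))$ also has Hopf invariant $64$. Hence the two maps are
homotopic through maps equal to the base point outside $Q_{1/2}$. After scaling,
this turns $64$ blobs of flux $q/8$, size $s/4$ and centres $z+sz_i$ into one blob
of flux $q$, size $s$ and centre $z$.

By relative simplicial approximation we may take both homotopies to be piecewise
linear, and we fix them once and for all. For blobs of size $s$ and strength $b$,
we run them in time $s/b$. Put
$$\zeta_0=\big(M_0(|\bar B|^2+|\bar E|)\big)^{1/2}.$$
Then during each of the three moves, and also at rest, $\zeta_0\leq Cb$, and at
each time $\zeta_0$ is supported in a set of volume at most $Cs^3$. Moves may be
performed one after another, since the magnetic fields match at the common time.

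\begin{lemma}\label{cascade}
Let $p\geq2$, $0\leq\lambda\leq1$ and $\rho\in\R$. Assume either that
$\rho=\lambda=1$, or that $p<3$ and
\begin{equation}\label{conditions}
1+2\rho\leq3\lambda,\qquad1+(5-2p)\rho\leq(6-2p)\lambda.
\end{equation}
Put
$$\tau_n=4^{n(3\lambda-3/2)},\qquad\mu_n=4^{n(3p/2-3+(3-2p)\lambda)},\qquad
t_n=1+C_0\sum_{j=1}^n\tau_j.$$
There are $C_0$ and $C$, depending only on $p$, $\lambda$ and $\rho$, such that for
every $N\geq1$ there is an orthogonal pair on some torus $\T_L$, $L\in\Z$, defined
for all $t\geq0$, with the following properties. For $0\leq t\leq1$ it is at rest,
with one blob of flux $1$ and size $1$ at the centre of each unit cube. For
$1\leq n\leq N$ and almost every $t\in[t_{n-1},t_n]$,
\begin{equation}\label{bounds}
\zeta_0\leq C\,4^{n(3/2-2\rho)},\qquad\av{\zeta_0^p}\leq C\mu_n.
\end{equation}
The bounds with $n=N$ persist for $t\geq t_N$.
\end{lemma}

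\begin{proof}
Note that $\rho\leq\lambda$. Let $L$ be a multiple of $4^N$. Let $\ell_n$ and $r_n$ be
the largest integer powers of $2$ not exceeding $4^{n\lambda}$ and $4^{n\rho}$,
respectively. Then $r_n/4\leq\ell_{n-1}$ and $r_n\leq\ell_n\leq4^n$. We arrange that
at time $t_n$ each cube of the grid $4^n\Z^3$ contains one blob, at its centre, of
flux $8^n$ and size $\ell_n$.

Suppose this has been done for $n-1$, and write $D=4^n$. A cube of side $D$ and
centre $z$ contains $64$ blobs, with centres $z+Dz_i$. Perform the following
moves in it.
\begin{enumerate}
\item Halve the $64$ blobs together until they have size $r_n/4$.
\item Translate them at constant velocities to the points $z+r_nz_i$, in time
$D^{2\rho-1/2}$.
\item Merge them into one blob of size $r_n$.
\item Double this blob until it has size $\ell_n$.
\end{enumerate}
Everything stays within the cube, and the supports are disjoint until the merger.
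All the fluxes are comparable to $D^{3/2}$. So blobs of size $s$ have strength
comparable to $D^{3/2}s^{-2}$. In particular the speeds in (2), which are at most
$D^{3/2-2\rho}$, are allowed, and the first bound in \eqref{bounds} holds.

While the blobs have size comparable to $s$, the mean of $\zeta_0^p$ over the cube is
at most a constant times
$$g(s)=D^{3p/2-3}s^{3-2p}.$$
Before and after the moves, this is at most $C\mu_n$. A halving, doubling or merger
at size $s$ takes a time comparable to $s^3D^{-3/2}$. These times sum to at most
$C\tau_n$, and the translation takes time at most $\tau_n$ because
$1+2\rho\leq3\lambda$. Choose $C_0$ so that the total is at most $(C_0-1)\tau_n$.

Label the moves by $k$, and let $d_k$ and $s_k$ be their durations and sizes. Then
\begin{equation}\label{action}
\sum_kd_k\,g(s_k)\leq
CD^{3p/2-9/2}\Big(D^{1+(5-2p)\rho}+\sum_ss^{6-2p}\Big)\leq C\mu_n\tau_n,
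\end{equation}
where $s$ runs over the powers of $2$ between $r_n/4$ and $\ell_n$. The last step
uses $p<3$ and \eqref{conditions}, or else is immediate from $\rho=\lambda=1$.

Finally, we stagger the cubes in time. There are $M=(L/D)^3$ of them, and we start
the $j$-th at time $t_{n-1}+j\tau_n/M$, where $0\leq j<M$. All have finished by time
$t_n$. At any instant, the fraction of cubes engaged in move $k$ is at most
$d_k/\tau_n+1/M$. Only finitely many durations occur for $n\leq N$, and they do not
depend on $L$. So, if $L$ is large enough, this fraction is always at most
$2d_k/\tau_n$. The second bound in \eqref{bounds} now follows from \eqref{action}.
After time $t_N$ we leave the blobs at rest.
\end{proof}

We pass to solutions by means of Theorem \ref{fls}, choosing $\zeta$ so that the
energy does not increase.

\begin{lemma}\label{lift}
Let $(\bar B,\bar E)$ be given by Lemma \ref{cascade}. Let $\Psi$ be a positive,
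continuous, nonincreasing function with $\|\zeta_0(t)\|_p\leq\Psi(t)$ for almost
every $t\in[0,T+1]$. Then there are $t_*\in(0,1)$ and a $K$-normalized ideal solution
on $[0,T]$, with $K$ depending only on an upper bound for $\Psi(0)$, such that
$$|V(x,t)|\leq\zeta_0(x,t+t_*)+8\Psi(t)\quad\text{almost everywhere},$$
and $\|V(t)\|_p\leq9\Psi(t)$ for every $t$.
\end{lemma}

\begin{proof}
Let $U$ be the union of the cubes $z+Q_{1/8}$, where $z$ runs over the centres of the
unit cubes. Let $\chi$ be $64$ times the indicator function of $U$ for $t<1$, and
let $\chi=1$ for $t>1$. Then $\av\chi=1$. Define $\zeta\geq\zeta_0$ by
$$\zeta^2=\zeta_0^2+\big(\Psi^2-\av{\zeta_0^2}\big)\chi,$$
so that $\av{\zeta^2}=\Psi^2$ and $\zeta\leq\zeta_0+8\Psi$. The function
$\av{\zeta_0^2}$ is piecewise polynomial in $t$. Hence, after refining the
decomposition, we may apply Theorem \ref{fls} on $[0,T+1]$. The resulting weak
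solution is bounded, and we take its weakly continuous representative.

Choose $t_*\in(0,1)$ such that $|V(t_*)|=\zeta(t_*)$ almost everywhere and $B(t_*)$ has
the same helicity as $\bar B(t_*)$. We have $m_2=\Psi^2$ at $t_*$ and at almost every
time. By weak lower semicontinuity, $m_2\leq\Psi^2$ and $\|V\|_p\leq9\Psi$ at every
time. Taking $t_*$ as the new origin of time gives \eqref{energy} and the stated
bounds.

It remains to check the normalization. The field $B(t_*)$ is a sum of bounded
divergence free fields, each supported in a cube $z+Q_{1/8}$. The Biot--Savart
potential in $\R^3$ of such a field is bounded. Outside the cube it is a gradient
$\nabla\phi$, since the exterior is simply connected. Normalize $\phi$ to vanish at
one point of $z+\partial Q_{1/4}$. Subtract $\nabla(\xi\phi)$, where $\xi$ is a fixed
smooth cutoff equal to $0$ on $z+Q_{1/4}$ and $1$ outside $z+Q_{3/8}$. This leaves a
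potential supported in $z+Q_{3/8}$ and bounded by $C\sup|B(t_*)|$. Let $A_0$ be the
sum of these potentials. The same construction shows that the helicity of
$\bar B(t_*)$ is the sum of the helicities of its blobs. Helicity does not depend on
the choice of periodic potential, so $\av{A_0\cdot B(t_*)}=1$.
\end{proof}

We can now show that Theorem \ref{exponent} fails for $\gamma=\gamma_p$.

\begin{theorem}\label{attained}
For each $p\geq2$ there is $K$ such that, for every $T>0$, there is a $K$-normalized
ideal solution on some torus with
$$|V|\leq K,\qquad m_p(t)\leq K(1+t)^{-\gamma_p}\qquad(0\leq t\leq T).$$
If $p\geq5/2$, it may be chosen with $|V|\leq K(1+t)^{-1/3}$.
\end{theorem}

\begin{proof}
If $p\geq5/2$, take $\rho=\lambda=1$ in Lemma \ref{cascade}. Then $t_n$ is comparable
to $8^n$, and $\zeta_0\leq C2^{-n}$ on $[t_{n-1},t_n]$. Choose $N$ with $t_N\geq T+1$.
Then $\zeta_0\leq C(1+t)^{-1/3}$ on $[0,T+1]$, and we apply Lemma \ref{lift} with
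$\Psi=C(1+t)^{-1/3}$.

If $2\leq p<5/2$, take
$$\rho=\frac34,\qquad\lambda=\frac{19-6p}{24-8p}\in\big[\tfrac78,1\big).$$
The first condition in \eqref{conditions} holds, and the second holds with equality.
By \eqref{bounds}, $\zeta_0\leq C$. Moreover,
$$\tau_n=4^{n(21-6p)/(24-8p)},\qquad\mu_n\tau_n=4^{n/4},$$
so that $\mu_n=\tau_n^{-\gamma_p}$ and $t_n$ is comparable to $\tau_n$. Choose $N$ with
$t_N\geq T+1$, and apply Lemma \ref{lift} with $\Psi=C(1+t)^{-\gamma_p/p}$.
\end{proof}

Finally, the uniform bound on $V$ cannot be omitted from Theorem \ref{exponent} when
$p<5/2$.

\begin{theorem}\label{collapse}
Let $2\leq p<5/2$. There are $K$ and $T$ such that, for every $\varepsilon>0$, there is
a $K$-normalized ideal solution on some torus with $m_p\leq K$ on $[0,T]$ and
$m_p(T)\leq\varepsilon$.
\end{theorem}

\begin{proof}
Take $\lambda=5/12$. Since $p<5/2$, \eqref{conditions} holds if $\rho$ is sufficiently
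negative. Now
$$\tau_n=4^{-n/4},\qquad\mu_n=4^{n(2p/3-7/4)}\leq4^{-n/12}.$$
So $t_n$ tends to a finite limit $T$, and $T-t_n$ is comparable to $4^{-n/4}$. By
\eqref{bounds}, for almost every $t\geq0$,
$$\av{\zeta_0^p}\leq C\max(T-t,0)^{1/3}+C4^{-N/12},$$
with $C$ independent of $N$. Apply Lemma \ref{lift} with $\Psi^p$ equal to the right
hand side, and take $N$ large.
\end{proof}

\begin{remark}
In Theorems \ref{attained} and \ref{collapse} the torus must grow with $T$ or
$1/\varepsilon$, by Arnold's inequality. The solutions found there are weak solutions
of the ideal equations. We do not know whether they are limits of viscous and
resistive solutions. So for $\nu,\eta>0$ the exponents \eqref{gamma} are proved to be
upper limits, but are not proved to be attained. Nor do our results say which rate is
selected by typical initial data.
\end{remark}

\end{document}
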